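\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm,headheight=14pt]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal U}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[The strong Artin--Rees property]{Failure of the strong Artin--Rees property for primitive ideals of nilpotent enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

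\begin{abstract}
We show that the Artin--Rees theorem of Stafford and Wallach does not extend from the augmentation ideal of a nilpotent enveloping algebra to its other primitive ideals.
Over every field of characteristic zero, we construct a seven-dimensional nilpotent Lie algebra $\mathfrak n$ and a maximal ideal $I\subset\U(\mathfrak n)$ such that the rings
\[
 \bigoplus_{n\geq0}I^n
 \qquad\text{and}\qquad
 \bigoplus_{n\geq0}I^n/I^{n+1}
\]
are neither left nor right Noetherian.
The Artin--Rees equality $I^n\cap L=I^{n-c}(I^c\cap L)$ fails for a fixed left ideal $L$, every $c$, and all large $n$.
Such maximal ideals also exist for the nilradical of a Borel subalgebra in every classical simple Lie algebra of large rank.
We give further examples for prime ideals in nilpotency class two and for nilpotent group rings, and show that a linear Artin--Rees bound always holds.
\end{abstract}
\maketitle
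\setcounter{tocdepth}{2}
\begingroup
\small
\tablecontents
\endgroup

\section{Introduction}\label{S:introduction}

Let $k$ be a field of characteristic zero, let $\mathfrak n$ be a finite-dimensional nilpotent Lie algebra over $k$, and let $\U(\mathfrak n)$ be its enveloping algebra.
For an ideal $I$ of a Noetherian ring $R$, put
\[
 \mathcal R_I(R)=\bigoplus_{n\geq0}I^nt^n\subset R[t],
 \qquad
 \gr_IR=\bigoplus_{n\geq0}I^n/I^{n+1}.
\]

The ideal $I$ has the (left) \emph{Artin--Rees property} if every left ideal $L$ satisfies $I^n\cap L\subset IL$ for some $n$.
It has the (left) \emph{strong Artin--Rees property} if the Rees ring $\mathcal R_I(R)$ is left Noetherian.
In that case the Artin--Rees lemma of commutative algebra holds verbatim: for every left ideal $L$ there is $c\geq0$ such that
\begin{equation}\label{Eq:AR}
 I^n\cap L=I^{n-c}(I^c\cap L)\qquad(n\geq c).
\end{equation}

Every ideal of $\U(\mathfrak n)$ has the Artin--Rees property, by Nouaz\'e--Gabriel \cite{NG} and McConnell \cite{McC}.
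Stafford--Wallach \cite[Theorem~2.1]{SW} proved the strong property for $\mathfrak a\U(\mathfrak g)$, whenever $\mathfrak a$ is a nilpotent ideal of a finite-dimensional Lie algebra $\mathfrak g$.
In particular, it holds for the augmentation ideal of $\U(\mathfrak n)$, which is the case used in the theory of Jacquet modules.

The augmentation ideal is the annihilator of the trivial representation.
The theorems above leave open whether the annihilators of the other irreducible representations, that is, the primitive ideals, have the strong property.
Recall that the primitive ideals of $\U(\mathfrak n)$ are exactly its maximal ideals \cite[Section~4.7]{Dixmier}.
We answer this question in the negative, in the following precise sense.

\begin{definition}\label{D:unstable}
An ideal $I$ of a ring $R$ is \emph{unstable} if
\begin{enumerate}
\item $\gr_IR$ is neither left nor right Noetherian;
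\item there is a left ideal $L$ such that, for every $c\geq0$, the equality in \eqref{Eq:AR} fails for all sufficiently large $n$.
\end{enumerate}
\end{definition}

Since $\gr_IR$ is a quotient of $\mathcal R_I(R)$, an unstable ideal has the strong Artin--Rees property on neither side.

\begin{theorem}\label{T:main}
Let $\mathfrak n$ be the nilpotent Lie algebra with basis $h,e_0,e_1,e_2,e_3,z_1,z_2$ whose nonzero brackets, up to antisymmetry, are
\begin{equation}\label{Eq:brackets}
 [h,e_i]=e_{i+1}\quad(0\leq i\leq2),\qquad
 [e_1,e_0]=z_1,\qquad [e_0,e_3]=[e_2,e_1]=z_2.
\end{equation}
Then
\[
 I=(z_1-1,\ z_2,\ e_2,\ e_3,\ 2h-e_1^2)
\]
is an unstable maximal ideal of $\U(\mathfrak n)$.
\end{theorem}

The Lie algebras that occur in the theory of Jacquet modules are nilradicals of parabolic subalgebras.
Restricting the question to them does not change the answer.

\begin{theorem}\label{T:triangular}
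Let $\mathfrak u_m$ be the Lie algebra of strictly upper triangular $m\times m$ matrices over $k$.
For every $m\geq16000$, the algebra $\U(\mathfrak u_m)$ has an unstable maximal ideal.
The same holds for the nilradical of a Borel subalgebra in every split classical simple Lie algebra of rank at least $16000$.
\end{theorem}

We have not tried to optimize the numerical bound.

In nilpotency class two and over an algebraically closed field, all primitive ideals are covered by the theorem of Stafford--Wallach (Remark~\ref{R:class-two}).
Prime ideals can already be unstable in this class.

\begin{theorem}[Prime and arbitrary ideals]\label{T:prime}
\leavevmode
\begin{enumerate}
\item Let $\mathfrak f$ be the free nilpotent Lie algebra of class two on five generators.
Then $\U(\mathfrak f)$ has an unstable completely prime ideal.
\item If $\mathfrak n$ is nilpotent and not abelian, then $\U(\mathfrak n)$ has an unstable ideal containing the cube of the augmentation ideal.
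Thus all ideals of $\U(\mathfrak n)$ have the strong Artin--Rees property if and only if $\mathfrak n$ is abelian.
\end{enumerate}
\end{theorem}

Ideals in group rings of finitely generated nilpotent groups also have the Artin--Rees property; see Roseblade \cite{Roseblade}.

\begin{corollary}[Group rings]\label{C:groups}
Let $\Gamma$ be a finitely generated torsion-free nilpotent group, and let $R=k\Gamma$ or $R=\mathbb Z\Gamma$.
All ideals of $R$ have the strong Artin--Rees property if and only if $\Gamma$ is abelian.
\end{corollary}

A quantitative form of the Artin--Rees property survives.
Recall that $x_1,\ldots,x_r$ is a \emph{centralizing sequence} if each $x_i$ is central modulo the ideal generated by its predecessors.
Every ideal of $\U(\mathfrak n)$ is generated by such a sequence, by Engel's theorem and the ascending chain condition.

\begin{proposition}[Linear bound]\label{P:linear}
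Let $R$ be left Noetherian, and let $I$ be generated by a centralizing sequence of length $r\geq1$.
For all finitely generated left modules $N\subset M$, there is $c\geq0$ such that
\[
 I^{2^{r-1}n+c}M\cap N\subset I^nN\qquad(n\geq0).
\]
\end{proposition}

For general rings the coefficient $2^{r-1}$ cannot be replaced by $1$ (Remark~\ref{R:slope}).
We do not decide whether it can be when $R=\U(\mathfrak n)$; that inclusion is weaker than \eqref{Eq:AR}, and our examples do not disprove it.

Noetherian rings with badly behaved filtrations are known in other settings; see the PI algebras of Stafford--Zhang \cite{SZ}.
We know of no earlier unstable prime ideal in a nilpotent enveloping algebra.
The example in Theorem~\ref{T:prime}(2) is elementary, and Proposition~\ref{P:linear} uses the standard device of a weighted Rees ring.
We include these two statements for completeness and claim no priority for them.

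Two ideas in the proofs have antecedents.
Splitting off a Weyl algebra near a primitive ideal underlies du Cloux's work on extensions of unitary representations \cite{duCloux}.
The use of stabilizers to find complicated groups in the representation theory of triangular groups appears, over finite fields, in Halasi--P\'alfy \cite{HP} and Pak--Soffer \cite{PS}.

\subsection*{Conventions}
Ideals are two-sided unless stated otherwise, and tensor products are over $k$.
We write $A_d$ for the $d$-th Weyl algebra, with $A_0=k$; it is a simple ring.
A graded algebra $S=\bigoplus_{j\geq0}S_j$ is \emph{connected} if $S_0=k$ and every $S_j$ is finite-dimensional.
We call $j$ the \emph{weight} and put $S_+=\bigoplus_{j>0}S_j$.

\subsection*{Proof outline}
Suppose that a homogeneous ideal $J$ begins in weight two with a single element $\theta$.
The lowest weight space of $J^n$ is then spanned by $\theta^n$.
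If $\gr_JS$ is Noetherian, the next weight space has bounded dimension.
An element on which $\ad\theta$ acts freely enough therefore forces instability (Section~\ref{S:weights}).

We apply this to the augmentation ideal of an algebra $B$ containing elements with $(\ad\theta)^2x=\zeta x$, where $\zeta$ is central.
By the theorem of Stafford--Wallach, $B$ cannot be a quotient of a nilpotent enveloping algebra.
The main point is that $B\otimes A_1$ is such a quotient.
We couple $\theta$ to an oscillator in $A_1$ with characteristic polynomial $T^2+\zeta$.
Since
\[
 (T^2-\zeta)(T^2+\zeta)\equiv T^4\pmod{\zeta^2},
\]
the coupling can be chosen to make the combined operator nilpotent (Section~\ref{S:seven}).

In Section~\ref{S:triangular} we repeat the construction for the Lie algebra of a nilpotent associative algebra.
Every such algebra is an intersection of conjugates of some $\mathfrak u_m$, and this allows us to transfer the example to triangular matrices.
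Sections~\ref{S:prime} and~\ref{S:linear} prove the remaining statements.

\section{Lowest weights in the powers of an ideal}\label{S:weights}

All our examples come from the following criterion.

\begin{proposition}\label{P:criterion}
Let $S$ be a connected graded algebra, and let $J$ be a homogeneous ideal with $J_0=J_1=0$ and $J_2=k\theta$.
Suppose that there are $w\in J_3$ and a homogeneous left ideal $L$ such that
\begin{enumerate}
\item[(a)] the elements $\theta^i(\ad\theta)^j(w)$, for $i,j\geq0$, are linearly independent;
\item[(b)] $L$ contains every $(\ad\theta)^j(w)$ and none of the powers $\theta^n$, $n\geq0$.
\end{enumerate}
Then $J$ is unstable.
\end{proposition}

\begin{proof}
The ideal $J^n$ lies in weights at least $2n$, and $(J^n)_{2n}=k\theta^n$.
Put $V_n=(J^n)_{2n+1}$.
For $i+j=n-1$, the element $\theta^i(\ad\theta)^j(w)$ belongs to $V_n\cap L$.
Hence
\begin{equation}\label{Eq:growth}
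 \dim V_n\geq\dim(V_n\cap L)\geq n.
\end{equation}

Fix $c\geq0$.
By (b), the intersection $J^c\cap L$ lies in weights at least $2c+1$.
Consequently, for $n\geq c$,
\[
 \bigl(J^{n-c}(J^c\cap L)\bigr)_{2n+1}=\theta^{n-c}(V_c\cap L).
\]
This space has dimension at most $\dim S_{2c+1}$.
By \eqref{Eq:growth}, it differs from $(J^n\cap L)_{2n+1}$ for all large $n$.
This proves condition (2) of Definition~\ref{D:unstable}.

Since $J^{n+1}\subset(J^n)_{\geq2n+2}$, the ring $\gr_JS$ has the quotient
\[
 E=\bigoplus_{n\geq0}J^n/(J^n)_{\geq2n+2}
  =\bigoplus_{n\geq0}(k\theta^n\oplus V_n),
\]
which we grade by $n$.
The subspace $V=\bigoplus_nV_n$ is an ideal of square zero, and $E/V=k[\theta]$.
If $V$ were finitely generated as a left or right ideal, it would be a finitely generated graded $k[\theta]$-module.
The dimensions of the $V_n$ would then be bounded, contrary to \eqref{Eq:growth}.
Thus $E$, and hence $\gr_JS$, is Noetherian on neither side.
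\end{proof}

\begin{lemma}\label{L:transfer}
Let $J$ be an unstable ideal of a $k$-algebra $S$, let $A\neq0$ be a $k$-algebra, and let $\varphi:R\to S\otimes A$ be a surjective homomorphism.
Every ideal $I\subset R$ with $\varphi(I)=J\otimes A$ is unstable.
If $S/J=k$ and $A=A_d$, then $\varphi^{-1}(J\otimes A)$ is moreover maximal.
\end{lemma}

\begin{proof}
The ring $\gr_IR$ maps onto $(\gr_JS)\otimes A$.
A strictly ascending chain of one-sided ideals in $\gr_JS$ remains strictly ascending after tensoring with $A$.
This gives condition (1).

Let $L\subset S$ be a left ideal as in condition (2), and put $L'=\varphi^{-1}(L\otimes A)$.
As $L'$ is a full inverse image, we have $\varphi(I^n\cap L')=(J^n\cap L)\otimes A$ for every $n$.
It follows that
\[
 \varphi\bigl(I^{n-c}(I^c\cap L')\bigr)=J^{n-c}(J^c\cap L)\otimes A.
\]
Hence $L'$ satisfies condition (2) for $I$.

For the last assertion, the quotient of $R$ by the inverse image is the simple ring $A_d$.
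\end{proof}

\section{The seven-dimensional example}\label{S:seven}

Let $B$ be the algebra generated by a central element $\zeta$ and by $x,y,\theta$, with relations
\begin{equation}\label{Eq:B}
 [x,y]=\zeta^2,\qquad[\theta,x]=y,\qquad[\theta,y]=\zeta x.
\end{equation}
The $k[\zeta]$-linear derivation $x\mapsto y$, $y\mapsto\zeta x$ respects the first relation.
Thus $B$ is an iterated Ore extension of $k[\zeta]$, and the monomials $\theta^a\zeta^bx^cy^d$ form a basis.
The relations are homogeneous for the weights
\begin{equation}\label{Eq:weights}
 \operatorname{wt}\theta=2,\qquad\operatorname{wt}x=3,\qquad
 \operatorname{wt}\zeta=4,\qquad\operatorname{wt}y=5.
\end{equation}

\begin{lemma}\label{L:B}
The ideal $B_+$ is unstable.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{P:criterion} with $w=x$ and $L=Bx+By$.
By \eqref{Eq:B},
\begin{equation}\label{Eq:iterates}
 (\ad\theta)^{2j}(x)=\zeta^jx,\qquad(\ad\theta)^{2j+1}(x)=\zeta^jy.
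\end{equation}
The elements in (a) are therefore distinct basis monomials.
The elements \eqref{Eq:iterates} belong to $L$.
Finally, the homomorphism $B\to k[\theta]$ sending $x,y,\zeta$ to zero kills $L$ and kills no power of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $p,q$ generate $A_1$, with $[p,q]=1$.
In $B\otimes A_1$, put
\[
 H=\theta+\tfrac12(p^2+\zeta q^2)+xq.
\]
The relations give
\[
 [H,q]=p,\qquad[H,p]=-x-\zeta q,\qquad
 [H,x]=y,\qquad[H,y]=\zeta x+\zeta^2q.
\]
Define
\[
 E_0=q,\qquad E_1=p,\qquad E_2=-x-\zeta q,\qquad E_3=-y-\zeta p.
\]
Then $[H,E_i]=E_{i+1}$ for $0\leq i\leq2$, while
\[
 [H,E_3]=-(\zeta x+\zeta^2q)+\zeta(x+\zeta q)=0.
\]
The other commutators are
\[
\begin{gathered}
 [E_1,E_0]=1,\qquad[E_0,E_3]=[E_2,E_1]=\zeta,\qquad[E_0,E_2]=[E_1,E_3]=0,\\
 [E_2,E_3]=[x,y]+\zeta^2[q,p]=0.
\end{gathered}
\]

The elements $H,E_0,E_1,E_2,E_3,1,\zeta$ are linearly independent, so \eqref{Eq:brackets} does define a Lie algebra.
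It is nilpotent, since it is positively graded by assigning the degrees $1,1,2,3,4,3,5$ to $h,e_0,e_1,e_2,e_3,z_1,z_2$.
We obtain a homomorphism
\[
 \varphi:\U(\mathfrak n)\longrightarrow B\otimes A_1,\qquad
 h\mapsto H,\quad e_i\mapsto E_i,\quad z_1\mapsto1,\quad z_2\mapsto\zeta.
\]
Its image contains $q,p,\zeta$, hence $x,y$, and hence $\theta$.
So $\varphi$ is surjective.
By Lemmas~\ref{L:transfer} and~\ref{L:B}, the ideal $I'=\varphi^{-1}(B_+\otimes A_1)$ is maximal and unstable.

The five generators of $I$ belong to $I'$.
The algebra $\U(\mathfrak n)/I$ is generated by $e_0,e_1$, which satisfy $[e_1,e_0]=1$ there.
It is therefore a nonzero quotient of $A_1$, and so is simple.
Thus $I=I'$.
\end{proof}

\section{Strictly triangular matrices}\label{S:triangular}

We first reduce Theorem~\ref{T:triangular} to an example among associative algebras.

\begin{proposition}\label{P:associative}
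Let $\mathfrak a\neq0$ be a nilpotent associative algebra of finite dimension $s$, regarded as a Lie algebra under the commutator.
Put $l=2s+2$.
For every $m\geq l\binom l2$, there are $d\geq0$ and a surjective homomorphism
\[
 \U(\mathfrak u_m)\longrightarrow\U(\mathfrak a)\otimes A_d.
\]
\end{proposition}

\subsection{Reduction to associative algebras}

The next lemma is a standard algebraic form of Mackey's method.
We use two facts on unipotent groups in characteristic zero.
Their orbits in affine varieties are closed.
Also, for a closed subgroup $G_0$ of a unipotent group $G$, exponential coordinates give an isomorphism $G\simeq\mathbb A^d\times G_0$ commuting with right multiplication by $G_0$.

\begin{lemma}\label{L:Mackey}
Let $G$ be a unipotent group with Lie algebra $\mathfrak g$, let $V$ be a finite-dimensional algebraic $G$-module, and let $\mathfrak g_\chi$ be the stabilizer of $\chi\in V^*$.
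Regard $V$ as an abelian Lie algebra.
Then $\U(\mathfrak g\ltimes V)$ maps onto $\U(\mathfrak g_\chi)\otimes A_d$, where $d=\dim\mathfrak g/\mathfrak g_\chi$.
\end{lemma}

\begin{proof}
Let $D$ be the algebra of differential operators on $G$ that are invariant under right translation by $G_\chi$.
The decomposition $G\simeq\mathbb A^d\times G_\chi$ gives $D\simeq A_d\otimes\U(\mathfrak g_\chi)$.

Let $\mathfrak g$ act on $k[G]$ by differentiating left translation.
These operators commute with right translation, and the algebra of all differential operators on $G$ is $k[G]\otimes\U(\mathfrak g)$ as a vector space.
Taking invariants gives $D=k[G/G_\chi]\otimes\U(\mathfrak g)$.

For $v\in V$, put $f_v(g)=\chi(g^{-1}v)$.
Then $f_v\in k[G/G_\chi]$ and $[X,f_v]=f_{Xv}$ for $X\in\mathfrak g$.
This defines a homomorphism $\U(\mathfrak g\ltimes V)\to D$.
Since $G/G_\chi\simeq G\chi$ is closed in $V^*$, the functions $f_v$ generate $k[G/G_\chi]$.
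The homomorphism is therefore surjective.
\end{proof}

For a complete flag $\mathcal F$ in a vector space, let $\mathfrak u(\mathcal F)$ be the algebra of endomorphisms that send each member of $\mathcal F$ into the preceding one.

\begin{lemma}\label{L:flags}
In the setting of Proposition~\ref{P:associative}, there are a faithful $\mathfrak a$-module $E$ of dimension $l$ and complete flags $\mathcal F_1,\ldots,\mathcal F_r$ in $E$, with $r\leq\binom l2$, such that
\[
 \mathfrak a=\mathfrak u(\mathcal F_1)\cap\cdots\cap\mathfrak u(\mathcal F_r).
\]
\end{lemma}

\begin{proof}
Adjoin a unit to obtain $C=k\oplus\mathfrak a$, and put $E=C\oplus C$.
All composition factors of $E$ are one-dimensional and killed by $\mathfrak a$.
Thus every submodule belongs to a complete flag $\mathcal F$ of submodules, and $\mathfrak a\subset\mathfrak u(\mathcal F)$ for each such flag.

Suppose that $T$ lies in all these $\mathfrak u(\mathcal F)$.
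Then $T$ is nilpotent and preserves every submodule of $E$.
As it preserves the two summands and the diagonal, we have $T=T_0\oplus T_0$.
It also preserves $\{(a,ab):a\in C\}$ for every $b\in C$, so $T_0(ab)=T_0(a)b$.
Hence $T$ is multiplication by $T_0(1)$, and nilpotence gives $T_0(1)\in\mathfrak a$.

The intersection over all flags of submodules is therefore $\mathfrak a$.
Since $\dim\mathfrak u(\mathcal F)=\binom l2$ and $\mathfrak a\neq0$, at most $\binom l2$ flags are needed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:associative}]
Take $r$ copies $E_1,\ldots,E_r$ of the module in Lemma~\ref{L:flags}, and give $E_i$ the flag $\mathcal F_i$.
Concatenating the flags identifies
\[
 \mathfrak u_{lr}=\mathfrak g\ltimes\bigoplus_{i<j}\Hom(E_j,E_i),
 \qquad\mathfrak g=\prod_{i=1}^r\mathfrak u(\mathcal F_i).
\]
The summands with $j\geq i+2$ form an ideal.
The quotient by it is $\mathfrak g\ltimes V$, where $V=\bigoplus_{i<r}\Hom(E_{i+1},E_i)$ is abelian.

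An element $(T_i)\in\mathfrak g$ sends $(v_i)\in V$ to $(T_iv_i-v_iT_{i+1})$.
Put $\chi((v_i))=\sum_i\operatorname{tr}v_i$.
Then $(T_i)$ stabilizes $\chi$ exactly when $T_1=\cdots=T_r$.
Thus $\mathfrak g_\chi\simeq\mathfrak a$, and Lemma~\ref{L:Mackey} proves the assertion for $m=lr$.
Deleting the last row and column maps $\mathfrak u_{m+1}$ onto $\mathfrak u_m$, which gives the assertion for larger $m$.
\end{proof}

\subsection{An associative example}

Put $\Lambda=k[\delta]/(\delta^4)$, and let
\begin{equation}\label{Eq:a}
 \mathfrak a=
 \begin{pmatrix}0&\Lambda&\Lambda\\0&\delta\Lambda&\Lambda\\0&0&0\end{pmatrix}
 \subset M_3(\Lambda).
\end{equation}
This is a nilpotent associative algebra of dimension $15$.

Inside the algebra of differential operators in $x,y$ with coefficients in $k[\zeta^{\pm1},x,y]$, put
\[
 \theta_1=y\partial_x+\zeta x\partial_y,\qquad
 \theta_2=\zeta(x\partial_x+y\partial_y),\qquad
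 \theta_3=\zeta y\partial_x.
\]
Here $x$ and $y$ commute.
Let $B'$ be the $k$-subalgebra generated by
\begin{equation}\label{Eq:generators}
 \theta_1,\quad\theta_2,\quad\theta_3,\quad\zeta,\quad x,\quad y,\quad
 \zeta^2\partial_x,\quad\zeta^2\partial_y.
\end{equation}
Give $x,\zeta,y$ the weights $3,4,5$, and give $\partial_x,\partial_y$ the weights $-3,-5$.
The generators \eqref{Eq:generators} are homogeneous of weights $2,4,6,4,3,5,5,3$.
Thus $B'$ is connected, $B'_1=0$, and $B'_2=k\theta_1$.

\begin{lemma}\label{L:Bprime}
The ideal $B'_+$ is unstable.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{P:criterion} with $\theta=\theta_1$, $w=x$, and $L=B'x+B'y$.
The formulas \eqref{Eq:iterates} hold again.
A relation $\sum_i\theta_1^if_i=0$ with $f_i\in k[\zeta,x,y]$ forces every $f_i$ to vanish, by consideration of principal symbols.
This proves (a).

For (b), use a second grading of the ambient algebra, in which $\zeta,x,y$ have degree $1$ and $\partial_x,\partial_y$ have degree $-1$.
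The last seven generators in \eqref{Eq:generators} have degree $1$, and $\theta_1$ is the sum of $y\partial_x$ and a term of degree $1$.
Taking the component of degree zero is therefore a homomorphism $B'\to k[y\partial_x]$.
It kills $L$ and sends $\theta_1^n$ to $(y\partial_x)^n\neq0$.
\end{proof}

\begin{lemma}\label{L:a-quotient}
For the algebra \eqref{Eq:a}, there is a surjective homomorphism $\U(\mathfrak a)\to B'\otimes A_2$.
\end{lemma}

\begin{proof}
We work with $k[\zeta^{\pm1}]$-linear differential operators on $k[\zeta^{\pm1},x,y,u,v]$.
Let $A_2$ be generated by $u,v,\partial_u,\partial_v$.
Define linear functions $e_i$ and constant vector fields $f_i$ by
\[
\begin{aligned}
 e_0&=u,&e_1&=v,&e_2&=x-\zeta u,&e_3&=y-\zeta v,\\
 f_0&=\partial_v,&f_1&=\partial_u,&
 f_2&=-\zeta^2\partial_y-\zeta\partial_v,&
 f_3&=-\zeta^2\partial_x-\zeta\partial_u,
\end{aligned}
\]
and put $e_i=f_i=0$ for $i\geq4$.
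Then
\[
 [f_i,e_j]=\lambda_{i+j},\qquad
 \lambda_1=1,\quad\lambda_3=-\zeta,\quad\lambda_n=0\ \ (n\neq1,3).
\]

For $1\leq j\leq3$, let $h_j$ be the linear vector field with $h_j(e_i)=e_{i+j}$.
These three fields commute.
The constant vector field $[h_j,f_i]$ takes the value $-\lambda_{i+j+n}$ on $e_n$, so it equals $-f_{i+j}$.
Writing $E_{ab}$ for the matrix units, we conclude that
\[
 \delta^jE_{22}\mapsto h_j,\qquad\delta^jE_{23}\mapsto e_j,\qquad
 \delta^jE_{12}\mapsto f_j,\qquad\delta^jE_{13}\mapsto\lambda_j
\]
is a homomorphism of Lie algebras.

It remains to identify the image of $\U(\mathfrak a)$.
Let $W$ be the algebra generated by the $e_i$, $f_i$, and $\lambda_i$.
It is also generated by $A_2$ and $\zeta,x,y,\zeta^2\partial_x,\zeta^2\partial_y$.
From $x=e_2+\zeta e_0$ and $y=e_3+\zeta e_1$ we obtain
\[
\begin{aligned}
 h_1(x)&=y,&h_2(x)&=\zeta x-\zeta^2u,&h_3(x)&=\zeta y-\zeta^2v,\\
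 h_1(y)&=\zeta x-\zeta^2u,&h_2(y)&=\zeta y-\zeta^2v,&h_3(y)&=0.
\end{aligned}
\]
Since $h_j=h_j(x)\partial_x+h_j(y)\partial_y+e_j\partial_u+e_{j+1}\partial_v$, these formulas show that $h_j-\theta_j\in W$.
The image is therefore generated by $W$ and $\theta_1,\theta_2,\theta_3$, and equals $B'\otimes A_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:triangular}]
For $s=15$ we have $l=32$ and $l\binom l2=15872$.
For $m\geq16000$, Proposition~\ref{P:associative} and Lemma~\ref{L:a-quotient} give surjections
\[
 \U(\mathfrak u_m)\longrightarrow\U(\mathfrak a)\otimes A_d
 \longrightarrow B'\otimes A_{d+2}.
\]
The inverse image of $B'_+\otimes A_{d+2}$ is maximal and unstable, by Lemmas~\ref{L:transfer} and~\ref{L:Bprime}.

A split classical simple Lie algebra of rank $m$ has a standard Levi subalgebra whose derived algebra is $\mathfrak{sl}_m$.
Projection from the corresponding parabolic subalgebra maps the Borel nilradical onto $\mathfrak u_m$.
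The second assertion follows in the same way.
\end{proof}

\section{Prime ideals and group rings}\label{S:prime}

\subsection{Nilpotency class two}

\begin{lemma}\label{L:class-two}
Let $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_2$ be a finite-dimensional Lie algebra graded in weights one and two.
Let $x,y\in\mathfrak g_1$ satisfy $z=[y,x]\neq0$, and put $\theta=\frac12(xy+yx)$.
Every homogeneous ideal $J\subset\U(\mathfrak g)$ with $J_0=J_1=0$ and $J_2=k\theta$ is unstable.
\end{lemma}

\begin{proof}
Put $w=[\theta,x]=zx\in J_3$ and $L=\U(\mathfrak g)x$.
Then $(\ad\theta)^j(w)=z^{j+1}x\in L$.
The elements $\theta^iz^{j+1}x$ are linearly independent by the Poincar\'e--Birkhoff--Witt theorem.
Since $\theta=yx-z/2$ and $z$ is central, $\theta^n\equiv(-z/2)^n$ modulo $L$.
The same theorem shows that this class is nonzero.
Proposition~\ref{P:criterion} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:prime}]
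We begin with (2).
The quotient $\mathfrak g=\mathfrak n/[\mathfrak n,[\mathfrak n,\mathfrak n]]$ is not abelian.
Grade it by taking $\mathfrak g_2=[\mathfrak g,\mathfrak g]$ and any complement $\mathfrak g_1$.
The ideal $k\theta+\U(\mathfrak g)_{\geq3}$ is unstable by Lemma~\ref{L:class-two}.
Its inverse image in $\U(\mathfrak n)$ is unstable by Lemma~\ref{L:transfer}, and contains the cube of the augmentation ideal.
For abelian $\mathfrak n$, every Rees ring is Noetherian by Hilbert's basis theorem.

For (1), regard the generators $w_1,\ldots,w_5$ of $\mathfrak f$ as the coordinate functions on $k^5$, and let $E$ be their span.
Giving $E$ weight one, we have $\U(\mathfrak f)_1=E$ and $\U(\mathfrak f)_2=E\otimes E$.
Let $G$ be the special orthogonal group of $w_1w_2+w_3w_4+w_5^2$.
Write $a,b\in k[G]^5$ for the first and third columns of the generic element of $G$.
They span a totally isotropic plane.

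Let $\mathfrak h$ be the Heisenberg algebra with basis $x,y,z$ and $[y,x]=z$.
Define
\[
 \psi:\U(\mathfrak f)\longrightarrow k[G]\otimes\U(\mathfrak h),
 \qquad w_i\longmapsto a_ix+b_iy.
\]
The target is a domain, since $G$ is connected.
Hence $P=\ker\psi$ is a homogeneous completely prime ideal.
We have $P_0=P_1=0$, because the standard representation of $G$ is irreducible.

An element $\beta\in E\otimes E$ is a bilinear form on $k^5$, and
\[
 \psi(\beta)=\beta(a,a)x^2+\beta(a,b)xy+\beta(b,a)yx+\beta(b,b)y^2.
\]
The four products on the right are linearly independent in $\U(\mathfrak h)$.
Thus $P_2$ consists of the forms vanishing on all $G$-translates of the plane spanned by the first and third basis vectors.
It is a $G$-submodule of
\[
 E\otimes E=k\beta_0\oplus S^2_0E\oplus\textstyle\bigwedge^2E,
\]
where $\beta_0$ is the invariant form and $S^2_0E$ is the space of traceless symmetric forms.
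The three summands are irreducible and pairwise nonisomorphic.
Now $P_2$ contains $\beta_0$, but contains neither $w_1\otimes w_1$ nor $w_1\otimes w_3-w_3\otimes w_1$.
It follows that $P_2=k\beta_0$, where
\[
 \beta_0=\tfrac12(w_1w_2+w_2w_1)+\tfrac12(w_3w_4+w_4w_3)+w_5^2.
\]

Map $\U(\mathfrak f)$ onto $\U(\mathfrak h)$ by $w_1\mapsto x$, $w_2\mapsto y$, and $w_3,w_4,w_5\mapsto0$.
The image of $P$ satisfies the hypotheses of Lemma~\ref{L:class-two}.
Hence $P$ is unstable by Lemma~\ref{L:transfer}.
\end{proof}

\begin{remark}\label{R:class-two}
Suppose that $k$ is algebraically closed, $\mathfrak n$ has class at most two, and $I\subset\U(\mathfrak n)$ is primitive.
Modulo $I$, the central subspace $[\mathfrak n,\mathfrak n]$ acts by scalars, so the bracket defines an alternating form on $\mathfrak n$.
The radical $\mathfrak r$ of this form is central modulo $I$, and acts by a linear form $\ell$.

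The elements $X-\ell(X)$, for $X\in\mathfrak r$, generate $I$, because the quotient by them is a Weyl algebra.
They also form an ideal of the nilpotent Lie algebra $\mathfrak n+k\subset\U(\mathfrak n)$.
Thus $I$ has the strong Artin--Rees property by \cite[Theorem~2.1]{SW}.
\end{remark}

\subsection{Nilpotent groups}

\begin{proof}[Proof of Corollary~\ref{C:groups}]
The abelian case is Hilbert's basis theorem.
Suppose that $\Gamma$ is not abelian, and let $\mathfrak n$ be its Malcev Lie algebra over $k$, which is then not abelian.
Write $\Delta\subset k\Gamma$ and $\mathfrak m\subset\U(\mathfrak n)$ for the augmentation ideals.
By Jennings \cite{Jennings} and Quillen \cite[Appendix~A]{Quillen}, there are compatible isomorphisms
\[
 k\Gamma/\Delta^j\simeq\U(\mathfrak n)/\mathfrak m^j\qquad(j\geq1).
\]

Let $J\supset\mathfrak m^3$ be the ideal in Theorem~\ref{T:prime}(2), and let $I\supset\Delta^3$ correspond to it.
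The isomorphism for $j=3n+3$ identifies $I^n/I^{n+1}$ with $J^n/J^{n+1}$, compatibly with products.
Hence $\gr_I(k\Gamma)\simeq\gr_J\U(\mathfrak n)$ is not Noetherian.

For the integral group ring, take $k=\mathbb Q$ and $I_0=I\cap\mathbb Z\Gamma$.
The ring $\gr_I(\mathbb Q\Gamma)$ is a central localization of $\gr_{I_0}(\mathbb Z\Gamma)$, so the latter is not Noetherian either.
\end{proof}

\section{A linear Artin--Rees bound}\label{S:linear}

We replace the powers of $I$ by a cofinal filtration whose Rees ring is Noetherian.

\begin{proof}[Proof of Proposition~\ref{P:linear}]
Let $x_1,\ldots,x_r$ be a centralizing sequence generating $I$.
By induction, $Rx_1+\cdots+Rx_i$ is an ideal for each $i$.
Put $a_i=2^{r-i}$ and $R_0=R[t^{-1}]$.
Let $\widetilde R\subset R[t^{\pm1}]$ be generated by $R_0$ and the elements $X_i=x_it^{a_i}$.
For $l<i\leq j$, we have $a_l\geq a_i+a_j$.
Therefore
\[
 [X_i,R_0]\subset\sum_{l<i}R_0X_l,\qquad
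 [X_i,X_j]\in\sum_{l<i}R_0X_l\quad(i\leq j).
\]

Give $\widetilde R$ the ascending filtration by words in these generators, with $R_0$ in degree zero and $X_i$ in degree $i$.
The associated graded ring is generated over $R_0$ by $r$ central elements.
It is left Noetherian, and so is $\widetilde R$.

Write $\widetilde R=\bigoplus_{n\in\mathbb Z}F_nt^n$.
The $F_n$ form a descending multiplicative filtration of $R$ by ideals, with
\[
 I^n\subset F_n,\qquad F_{a_1n}\subset I^n\qquad(n\geq0).
\]
The $\widetilde R$-module $\bigoplus_n(F_nM)t^n$ is finitely generated.
Its submodule $\bigoplus_n(F_nM\cap N)t^n$ is therefore generated in degrees at most some $c\geq0$.
This gives $F_{n+c}M\cap N\subset F_nN$, and hence
\[
 I^{a_1n+c}M\cap N\subset F_{a_1n}N\subset I^nN.\qedhere
\]
\end{proof}

\begin{remark}\label{R:slope}
Let $R$ be defined as in \eqref{Eq:B}, but with $[x,y]=0$.
The sequence $\zeta,y,x,\theta$ is centralizing; let $I$ be the ideal it generates, and put $N=Rx+Ry$.
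By \eqref{Eq:iterates}, $\zeta^nx\in I^{2n+1}\cap N$.
On the other hand, $N$ is an ideal, and $N/N^2$ is a free left module over $R/N=k[\zeta,\theta]$ with basis $x,y$.
Hence $\zeta^nx\notin I^{n+1}N$.
No constant $c$ can therefore give $I^{n+c}\cap N\subset I^nN$ for all $n$.
\end{remark}

\end{document}
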